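# Arbitrarily coupled higher-order nonlinear Schrödinger equations: singularity analysis and the Painlevé property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ coupled higher-order nonlinear Schrödinger equations with arbitrary coupling matrices and nonzero derivative self-interaction. We prove that exactly one of two things happens. Either some solution is multivalued, or every local holomorphic solution extends meromorphically to all complex $x$. The systems of the second kind are listed for every $N$. In particular, the ten symmetric two-component systems that Sakovich and Tsuchida selected by the Painlevé test have the Painlevé property itself, and every other system of their class has a multivalued solution.

## 1. Introduction

The higher-order nonlinear Schrödinger (HONLS) equation of Kodama and Hasegawa [1] models short optical pulses. Its known integrable cases are the Hirota, Sasa–Satsuma, Chen–Lee–Liu and Kaup–Newell equations. For $N$ pulses with a common dispersion law, phase invariance in each channel leads to

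$$
q_{j,t}=hq_{j,xxx}+isq_{j,xx}+\sum_{k=1}^N\Big[c_{jk}q_k\bar q_kq_{j,x}+\big(d_{jk}\bar q_kq_{k,x}+e_{jk}q_k\bar q_{k,x}+ig_{jk}q_k\bar q_k\big)q_j\Big].\tag{1.1}
$$

The coefficients are real and $(h,s)\ne(0,0)$. We put $a_j=c_{jj}+d_{jj}$ and $b_j=e_{jj}$.

Sakovich and Tsuchida [2] treated $N=2$ with symmetric coupling. Using computer algebra, they found that ten cases pass the Painlevé test [3], and they showed that all ten have Lax pairs. The test, however, concerns formal Laurent series. Passing it does not prove that solutions are meromorphic. Nor does the absence of a generic Laurent branch prove that some solution is multivalued.

Later classifications of related classes [4–6] rest on higher symmetries. The Painlevé property itself was established by Domrin [7] for soliton equations of parabolic type, and by Domrin [8] and Shumkin [9] for matrix NLS and mKdV equations. These results give sufficient conditions only, and we have not found them stated for derivative NLS systems.

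Here we obtain necessary and sufficient conditions, for every $N$ and with no symmetry between the components. We regard $x,t$ as complex and $q_j,\bar q_j$ as independent, and consider two properties.

- **(P1)** Every solution holomorphic in a bidisc $D\times\Delta$ extends meromorphically to $\mathbb C\times\Delta$.
- **(P2)** Whenever a germ of a solution can be continued along a loop in a line $t=\mathrm{const}$, it returns to itself.

Clearly (P1) implies (P2).

If $h\neq0$, a Galilean transformation removes $s$ and replaces $g_{jk}$ by $g_{jk}-s(c_{jk}+d_{jk}-e_{jk})/(3h)$. In all cases we rescale $t$ and let $p_j$ be a constant multiple of $\bar q_j$. With
$$\rho_k=p_kq_k,\quad J_k=p_kq_{k,x}-q_kp_{k,x},\quad \sigma=\tfrac12(d+e),\quad \delta=\tfrac12(d-e),\quad \gamma=ig,$$
the system becomes

$$
\begin{aligned}
q_{j,t}&=\mathcal Dq_j+\sum_k\big[c_{jk}\rho_kq_{j,x}+(\sigma_{jk}\rho_{k,x}+\delta_{jk}J_k+\gamma_{jk}\rho_k)q_j\big],\\
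p_{j,t}&=-\mathcal D^\dagger p_j+\sum_k\big[c_{jk}\rho_kp_{j,x}+(\sigma_{jk}\rho_{k,x}-\delta_{jk}J_k-\gamma_{jk}\rho_k)p_j\big].
\end{aligned}\tag{1.2}
$$

Here $\mathcal D=\partial_x^3$ if $h\ne0$, $\mathcal D=\partial_x^2$ if $h=0$, and $\dagger$ denotes the formal adjoint. The $q$-equations determine the $p$-equations, so we display only the former.

**Theorem.** *Let $(a_j,b_j)\neq(0,0)$ for all $j$. Then (P1) and (P2) are equivalent. They hold if and only if, after rescaling the $p_j$, system (1.2) splits into mutually uncoupled blocks from the following list, in which the vectors have arbitrary lengths.*

*For $h\neq0$:*
$$q_t=q_{xxx}-3(p\cdot q)q_x-3(p\cdot q_x)q,\quad\text{up to exchanges } q_k\leftrightarrow p_k;\tag{1.3}$$
$$q_t=q_{xxx}-3(p\cdot q)q_x-\tfrac32(p\cdot q)_xq;\tag{1.4}$$
$$q_t=q_{xxx}-6(p\cdot q)q_x-6\big((\tilde p\cdot\tilde q)q\big)_x,\quad \tilde q_t=\tilde q_{xxx}-6(\tilde p\cdot\tilde q)\tilde q_x-6\big((p\cdot q)\tilde q\big)_x,\tag{1.5}$$
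*where $\tilde q$ may be absent.*

*For $h=0$, with any constant $\gamma$ and any constant diagonal matrix $\Gamma$:*
$$q_t=q_{xx}+2(p\cdot q)q_x+\gamma(p\cdot q)q;\tag{1.6}$$
$$q_t=q_{xx}+2(p\cdot q_x)q+(p\cdot\Gamma q)q;\tag{1.7}$$
$$q_t=q_{xx}+4(p\cdot q)q_x+2(p_x\cdot q)q+\gamma(p\cdot q)q;\tag{1.8}$$
$$q_t=q_{xx}+2\big((p\cdot q)q\big)_x+(p\cdot\Gamma q)q;\tag{1.9}$$
*and two vectors $q,\tilde q$, each obeying an equation (1.6) or (1.7), linked by the additional terms*
$$2(\tilde p\cdot\tilde q)q_x+2(\tilde p_x\cdot\tilde q)q\quad\text{and}\quad 2(p\cdot q)\tilde q_x+2(p_x\cdot q)\tilde q.\tag{1.10}$$

**Corollary.** *In the whole class studied in [2], including $a_j=b_j=0$, each of (P1) and (P2) holds exactly in the ten cases listed there.*

Number those cases in the order of [2]. They correspond to our list as follows.

| Case in [2] | 1, 3 | 2, 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|
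| Block | (1.5) | (1.3) | (1.4) | (1.6) | (1.9) | (1.7) | (1.8) | (1.10) |

Equations (1.3)–(1.5), and (1.6)–(1.9) with scalar $\Gamma$, are known to be integrable; see [2, 4, 10, 11]. Non-scalar $\Gamma$ and vector links (1.10) lie outside the list of [2].

Section 2 derives the list from (P2). Section 3 proves (P1) for every block. Section 4 contains concluding remarks.

## 2. Singularity analysis

### 2.1. Preliminaries

Throughout this section we assume (P2). It is inherited by the subsystems obtained by putting some components equal to zero. If only $p_j$ is put equal to zero, then $q_j$ obeys a linear equation and does not affect the other components. We call this the *linear test*.

Property (P2) also passes to travelling waves $q_j=e^{\omega_jt}Q_j(x+vt)$, $p_j=e^{-\omega_jt}P_j(x+vt)$. We write $q_j,p_j$ for their profiles too. A scaling of the variables multiplies all $\gamma_{jk}$ by an arbitrary $\varepsilon\ne0$. The stationary system with $\varepsilon=0$ is called *dominant*.

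We use Painlevé's small-parameter method [12, 13]. Suppose that an ODE depends holomorphically on parameters. Suppose that, for a dense set of their values, every solution continued along a loop closes up. Then this holds for all values. Moreover, every formal perturbation series of such a solution has single-valued coefficients, because a truncation of the series supplies initial data for a genuine family of solutions.

For solutions of the dominant system that consist of powers of $x$, this has three consequences.

1. The powers and the exponents of the linearized system are integers, and no logarithms occur.
2. These exponents are constant along any connected family of such solutions.
3. A perturbation forced by pure powers can be chosen to consist of the corresponding pure powers.

One further condition uses the time dependence.

**Lemma 1.** *Let $y(x,T)$ be a holomorphic family of stationary solutions that can be continued along a loop. If $K$ is a polynomial conserved density, then $\oint K\,dx$ does not depend on $T$.*

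*Proof.* Write the system as $y_x=F(y)+By_t$ with a constant matrix $B$, and put $T=\eta t$. We seek a solution $Y=y+\Phi w$ of $Y_x=F(Y)+\eta BY_T$, with $w=0$ at the initial point. Here $\Phi$ is a fundamental matrix of the linearized stationary system. Parametrizing the loop by $0\le\theta\le1$, we get
$$w_\theta=O(|w|^2)+\eta(C_0+C_1w+C_2w_T),$$
with coefficients holomorphic and bounded for $|T|\le r$.

On the set $d=r(1-\theta/2)-|T|>0$ use the norm $\|w\|=\sup|w|+\sup d^{1/2}|w_T|$ (compare [14]). Cauchy's estimate gives $|w_{TT}|\le C\|w\|d^{-3/2}$. Integration in $\theta$ turns $d^{-1/2}$ into a bounded function and $d^{-3/2}$ into $O(d^{-1/2})$. So for small $\eta$ the integrated equation is a contraction on a ball of radius $O(|\eta|)$.

By uniqueness, the fixed point is the analytic continuation of the Cauchy–Kovalevskaya solution along the loop. By (P2) the flux of $K$ closes up, so $\oint K(Y)\,dx$ is independent of $T$. Now let $\eta\to0$. ∎

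These arguments also apply after a gauge transformation $q_j\to q_je^{\phi_j}$, $p_j\to p_je^{-\phi_j}$ in which the derivatives of $\phi_j$ are phase-invariant differential polynomials. In that case only phase-invariant expressions are required to be single-valued.

### 2.2. The case $h\neq0$

#### 2.2.1. One component

The dominant system has the solution $q=x^{m-1}$, $p=rx^{-m-1}$ whenever
$$r(a+b)=-6(m^2+1),\qquad r(a-b)=-(m^2+11).$$
If $a+b=0$, then $m=i$ gives a multivalued solution. Hence we may normalize $a+b=-6$, and then $q=p=1/x$ is a solution.

Its perturbation $(x^n,-x^n)$ requires $(n+1)(n^2-4n-2b)=0$. The roots must be distinct integers, so $2b=\kappa^2-4$ with a positive integer $\kappa\ne3$. Then $m^2=(9-\kappa^2)/(1+\kappa^2)$, which is negative for $\kappa>3$. Two possibilities remain:
$$\text{H (Hirota): }(a,b)=(-6,0),\qquad\text{SS (Sasa–Satsuma): }(a,b)=(-\tfrac92,-\tfrac32).$$

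Put $q=u+w$, $p=u-w$, with $u=1/x$ and $w=0$ at leading order. In case H, the first order in $\gamma$ gives $w'''-6x^{-2}w'=-\gamma x^{-3}$. This produces a logarithm unless $\gamma=0$.

In case SS take $v=0$ and frequency $\omega$. To first order in $\gamma$, $\omega$ and a free constant $\varepsilon$,
$$w=-\gamma/3+\varepsilon x-\omega x^2/3.$$
The second-order correction $y$ to $u$ satisfies
$$y'''-6x^{-2}y'+12x^{-3}y=3x^{-2}w^2-3x^{-1}ww'+(\omega-\gamma x^{-2})w.$$
The $\gamma\varepsilon$ term on the right is $-2/x$, which resonates with the solution $x^2$. So again $\gamma=0$. The $\varepsilon\omega$ term is $2x$ and gives $y=\varepsilon\omega x^4/6$. We record that

$$J|_{\omega=0}=4\varepsilon/x+O(\varepsilon^2),\qquad \rho=x^{-2}+\varepsilon\omega x^3\pmod{\varepsilon^2,\omega^2}.\tag{2.1}$$

#### 2.2.2. The linear test

Fix $j\neq k$ and drop the indices of the coefficients. On a travelling wave of component $k$, the linear test for $q_j$ reads
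$$\varphi'''+c\rho\varphi'+(\sigma\rho'+\delta J+\gamma\rho)\varphi=v\varphi'+\lambda\varphi,\tag{2.2}$$
with $\lambda$ arbitrary. Put
$$\mathcal L=\partial^3+cx^{-2}\partial-2\sigma x^{-3},\qquad I(n)=n(n-1)(n-2)+cn-2\sigma.$$

**Lemma 2.** *(a) If all solutions of $\mathcal L\varphi+\mu x^{-2}\varphi=0$ are single-valued, then $I$ has distinct integer roots and $\mu=0$.*

*(b) If all solutions of $\mathcal L\varphi=v\varphi'+\lambda\varphi$ are single-valued for all $v,\lambda$, then the roots are $-\ell,\,1-\ell,\,2\ell+2$ for an integer $\ell$. Thus*
$$c=-3\ell(\ell+1),\qquad\sigma=\ell(\ell^2-1).\tag{2.3}$$

*Proof.* A Frobenius series that starts at one root must satisfy a compatibility condition at the next root. In (a) the obstruction is a nonzero multiple of a power of $\mu$.

In (b) the recursion is $I(n)\varphi_n=v(n-2)\varphi_{n-2}+\lambda\varphi_{n-3}$. Take the two upper roots if the middle root is positive, and the two lower roots otherwise. Between them $I$ has constant sign, and the factors $n-2$ that occur are nonzero and of one sign. If the gap equals $2i+3i'$ with $i,i'\ge0$, the coefficient of $v^i\lambda^{i'}$ in the obstruction is therefore nonzero. So the gap is 1. The roots have sum 3, which gives the claim. ∎

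Note also that $c=-3$ with integer roots forces the roots $-1,1,3$ and $\sigma=-\frac32$.

**Component $k$ of type H.** There are travelling waves
$$q=e^{(\kappa-A)x}(x^{-1}+A),\quad p=e^{(A-\kappa)x}(x^{-1}-A),\quad v=3\kappa^2+3A^2.$$
They have $\rho=x^{-2}-A^2$ and $J=2\kappa x^{-2}+\mathrm{const}$. After a shift of $\lambda$, equation (2.2) becomes
$$\mathcal L\varphi+(2\delta\kappa+\gamma)x^{-2}\varphi=[3\kappa^2+(3+c)A^2]\varphi'+\lambda\varphi.$$
Taking $\kappa=A=0$ gives $\gamma=0$. If $c=-3$, compatibility at $n=1$ gives $\delta=\pm\frac32$.

If $c\ne-3$, we can make the bracket vanish with $\kappa\neq0$, so $\delta=0$. Lemma 2(b) then gives (2.3). Next use the wave $q=2x^{-2}+A$, $p=1$, $v=-6A$. It replaces $(c,\sigma)$ by $(2c,2\sigma)$ and the bracket by $-(6+c)A$. Unless $c=-6$, the pair $(2c,2\sigma)$ must also have the form (2.3). For $c\neq0$ this is impossible, since $\sigma/c=(1-\ell)/3$ determines $\ell$. Hence $(c,\sigma)$ is $(0,0)$, $(-6,0)$ or $(-6,-6)$.

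**Component $k$ of type SS.** The waves $q=e^{\kappa x}(x^{-1}-\kappa)$, $p=e^{-\kappa x}(x^{-1}+\kappa)$ have $v=3\kappa^2$, $\rho=x^{-2}-\kappa^2$ and constant $J$. They give
$$\mathcal L\varphi+\gamma x^{-2}\varphi=(3+c)\kappa^2\varphi'+\lambda\varphi.$$
So $\gamma=0$, and either $c=-3$ or (2.3) holds. Passing to the adjoint of (2.2) preserves single-valuedness and replaces $\ell$ by $-1-\ell$. We may therefore assume $\ell\ge0$.

Now use (2.1). To first order in $\varepsilon$ the recursion is $I(n)\varphi_n=\lambda\varphi_{n-3}-4\delta\varepsilon\varphi_{n-2}$. If $c=-3$, the gap from $-1$ to $1$ gives $\delta=0$. Otherwise go from $-\ell$ to $2\ell+2$. All contributions to the coefficient of $\delta\varepsilon\lambda^\ell$ have the same sign, so again $\delta=0$.

Suppose $\ell\ge1$. At order $\varepsilon\omega$ the recursion is
$$I(n)\varphi_n=\lambda\varphi_{n-3}-\varepsilon\omega c(n-4-\ell)\varphi_{n-5}.$$
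Start at $-\ell$. The coefficient of $\varepsilon\omega\lambda^{\ell-1}$ in the obstruction at $2\ell+2$ is
$$-c\sum_{i=0}^{\ell-1}(3i+1-2\ell)T_i,\qquad T_i^{-1}=\prod_{r=1}^{i}I(3r-\ell)\prod_{r=i+1}^{\ell-1}I(3r+2-\ell).$$
The ratios $T_i/T_{i-1}$ show that $T_i$ is proportional to $(3i+2)\pi_i$, where
$$\pi_i=\frac{(4/3)_i\,(5/3)_{\ell-1-i}}{i!\,(\ell-1-i)!}.$$
By Vandermonde's identity, the $\pi$-averages of $i$ and $i(i-1)$ are $4(\ell-1)/9$ and $7(\ell-1)(\ell-2)/27$. The average of $(3i+2)(3i+1-2\ell)$ is thus $-(\ell^2+\ell+4)/3\ne0$. Hence $\ell=0$.

We have shown that all $\gamma_{jk}$ vanish and that each coupling has one of four types.

| Type | $(c,\sigma)$ | Roots of $I$ | Component $k$ and $\delta$ |
|---|---|---|---|
| O | $(0,0)$ | $0,1,2$ | any, $\delta=0$ |
| K | $(-6,0)$ | $-1,0,4$ | H, $\delta=0$ |
| L | $(-6,-6)$ | $-2,2,3$ | H, $\delta=0$ |
| S | $(-3,-\frac32)$ | $-1,1,3$ | H with $\delta=\pm\frac32$, or SS with $\delta=0$ |

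#### 2.2.3. Several components

Put $\mu_{jk}=-(c_{jk}+2\sigma_{jk})/6$, which equals $0,1,3,1$ for the types O, K, L, S. The functions $q_j=p_j=\sqrt{r_j}/x$ form a solution if $\sum_k\mu_{jk}r_k=1$ whenever $r_j\neq0$.

**Pairs.** Let $\mu_{21}=1$. Perturb component 1 by
$$q_2=p_2=\varepsilon/x,\qquad q_1=p_1=(1-\mu_{12}\varepsilon^2/2)/x.$$
At order $\varepsilon^3$ the equation for $q_2$ has the resonant forcing $6(1-\mu_{12})x^{-4}$. So $\mu_{12}=1$.

There is then a line of solutions $r_1+r_2=1$. At its end $r_2=0$, the linearized system has the following exponents:

- $-2,2,3$;
- $-1,0,4$ or $-1,1,3$, according as component 1 is H or SS;
- the roots of $I_{21}$, each twice.

The multiplicity of the exponent 4 must be the same at both ends. Hence the two components have the same type, and so do the two couplings.

If the couplings $12$ and $21$ have types O and L, take $(r_1,r_2)=(1,-2)$. Perturbing $q_2=p_2$ gives $y'''+6(y/x^2)'=0$, which has non-real exponents. So the type of a coupling is always symmetric.

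**Classes.** Write $j\sim k$ if $j=k$ or their coupling is K or S. For $j\sim k$, apply the linear test to a third component $l$ along the line $r_j+r_k=1$. Its exponents are constant, so the couplings $lj$ and $lk$ have the same type. Thus $\sim$ is an equivalence relation. The type is constant within a class, and it is constantly O or constantly L between two classes.

If $jk$ has type L, take $r_j=r_k=\frac14$. The linear test for $l$ then has $(c,\sigma)$ equal to a quarter of the sum of the pairs for $lj$ and $lk$. The combinations (L,O), (L,S) and (L,L) give $c=-\frac32$, $c=-\frac94$ and $(c,\sigma)=(-3,-3)$. None of these has integer roots. So a class has at most one L-partner, and a class with S-couplings has none. Classes of H-components without S-couplings therefore give (1.5), and classes of SS-components give (1.4).

It remains to treat S-couplings between H-components. Write the self-interaction as $(c,\sigma,\delta)=(-3,-\frac32,-\frac32)$. Perturb the solutions with $\sum r_k=1$ by the factors $1+A_jx^n$ in $q_j$ and $1-A_jx^n$ in $p_j$. For $n\neq0$ this gives
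$$(n-2)(n-4)A_j+2\sum_k\delta_{jk}r_kA_k=0.$$
So the spectrum of the matrix $(\delta_{jk}r_k)$ does not depend on $r$. At a vertex of the simplex this matrix has rank one. Hence the principal minors of $(\delta_{jk})$ of orders 2 and 3 vanish, and $\delta_{jk}=-\frac32\epsilon_j\epsilon_k$ with $\epsilon_j=\pm1$. Exchanging $q_k\leftrightarrow p_k$ where $\epsilon_k=-1$ gives (1.3).

### 2.3. The case $h=0$

#### 2.3.1. One component

If $a=b$, the dominant system has the multivalued solution $q=x^{(m-1)/2}$, $p=-(m/a)x^{-(m+1)/2}$ with $m^2=-3$. So we may normalize $a-b=2$.

The Galilean transformation with factors $e^{\pm(\kappa x+\kappa^2t)}$ adds $\kappa(c_{jk}+2\delta_{jk})$ to $\gamma_{jk}$. We use it to remove the self-coupling $\gamma$.

There is then a similarity reduction
$$q,\ p\ \propto\ T^{-1/4\mp\omega/(2\nu)},\qquad T=1-2\nu t,\qquad \xi=(x+v/\nu)T^{-1/2}-v/\nu,$$
with profiles depending on $\xi$. It replaces $\partial_t$ by $w\partial_\xi+\nu/2\pm\omega$, where $w=v+\nu\xi$. The limit $\nu=0$ gives travelling waves. Choosing a zero integration constant in the conservation law for $\rho=R^2$, we obtain

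$$J=w\rho-(b+1)\rho^2,\qquad R''=(\omega+w^2/4)R-wR^3+\Lambda R^5,\qquad \Lambda=\tfrac14(b+1)(3-b).\tag{2.4}$$

Suppose $\Lambda=0$, and take $v=\omega=0$. The scaling $\xi\to\varepsilon\xi$, $R\to\varepsilon^{-3/2}R$ leads to $R''=-\nu\xi R^3$. Its solution $R=C\xi^{-3/2}$ has the irrational linearized exponents $(1\pm\sqrt{46})/2$. So $\rho$ is multivalued for nearby solutions.

Hence $\Lambda\neq0$. The single-valued quantity
$$E=R'^2-(\omega+w^2/4)\rho+w\rho^2/2-\Lambda\rho^3/3$$
satisfies $E'=\nu(\rho^2-w\rho)/2$. To first order in $\nu$, the function $\rho^2-v\rho$ must therefore have zero residue on every solution with $\nu=0$. Such solutions have poles $\rho=r/\xi+3v/(8\Lambda)+\cdots$ with $r^2=3/(4\Lambda)$. This forces $\Lambda=\frac34$, that is,
$$(a_j,b_j)=(2+2\alpha_j,\,2\alpha_j),\qquad\alpha_j\in\{0,1\}.$$

#### 2.3.2. The linear test

Fix $j\ne k$ and make $\gamma_{kk}=0$. On the solutions (2.4) of component $k$, the linear test for $q_j$ has the normal form $\varphi''=(\lambda+U)\varphi$ with
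$$U=X\rho^2+\tau\rho'-(Zw+\gamma)\rho+w^2/4,$$
$$X=c^2/4+(1+2\alpha_k)\delta,\qquad\tau=c/2-\sigma,\qquad Z=c/2+\delta.$$
Here $\nu\ne0$ is allowed only if $\gamma=0$.

The monodromy must be scalar for every $\lambda$. For $U=\sum_{n\ge-2} U_n\xi^n$ this implies
$$U_{-1}=0,\qquad\text{and}\qquad U_1=0\ \text{ if }\ U_{-2}\neq0.$$
This is part of the criterion of Duistermaat and Grünbaum [15]. To see it, consider the highest power of $\lambda$ in the Frobenius obstruction. Its coefficient is nonzero if the gap between the exponents is even. For an odd gap it is a nonzero multiple of $U_{-1}$. If $U_{-1}=0$ and the gap is at least 3, it is a nonzero multiple of $U_1$.

For $\epsilon=\pm1$ and $\omega=\epsilon\nu/2$, equation (2.4) is satisfied by the solutions of $\epsilon\rho'=w\rho-\rho^2$. For these,
$$U=(\tau-\epsilon X)\rho'+[(X-Z)w-\gamma]\rho+w^2/4.$$
Take a solution with a pole at $\xi=0$. With $\nu=0$ and arbitrary $v$, the condition $U_{-1}=0$ gives $X=Z$ and $\gamma=0$.

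Now let $\nu v\ne0$. The coefficient of $\xi^2$ in $\epsilon\rho$ is $\nu v/8$. So $U_{-2}=X-\epsilon\tau$ and $U_1=\nu v(2-U_{-2})/4$. Hence $X\pm\tau\in\{0,2\}$.

To exclude $(X,\tau)=(2,0)$, take $v=\nu=\omega=0$. Then $\rho'^2=\rho^4+4E\rho$ has the solution $\rho=\xi^{-1}-E\xi^2/2+\cdots$, for which $U_1=-2E\ne0$.

Thus $\tau\in\{0,\pm1\}$ and $X=Z=\tau^2$. Put $\beta=e/2$ and undo the Galilean transformation. We obtain

$$c_{jk}=2\beta+\tau+\tau^2,\qquad d_{jk}=\tau^2-\tau,\qquad\gamma_{jk}=\tau^2\gamma_{kk},$$
$$\beta\in\{0,\,1+2\alpha_k\}\ \text{ if }\tau=0,\qquad\beta\in\{\alpha_k,\,\alpha_k-\tau\}\ \text{ if }\tau=\pm1.\tag{2.5}$$

On the dominant solution $q_k=x^{-1-\alpha_k}$, $p_k=x^{\alpha_k}$, the exponents of component $j$ are as follows. They determine $(\tau,\beta)$.

| $\tau$ | $q_j$ | $p_j$ |
|---|---|---|
| $0$ | $-\beta,\ 1-\beta$ | $\beta,\ 1+\beta$ |
| $1$ | $-1-\beta,\ -\beta$ | $\beta,\ 3+\beta$ |
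| $-1$ | $-1-\beta,\ 2-\beta$ | $\beta,\ 1+\beta$ |

#### 2.3.3. Several components

Put $\beta_{jj}=\alpha_j$, $m_{jj}=1+2\alpha_j$, and $m_{jk}=\tau_{jk}^2+2\beta_{jk}$ for $j\ne k$. Then

$$\rho_{j,t}=\Big(J_j+\rho_j\sum_km_{jk}\rho_k\Big)_x+\sum_{k\neq j}\tau_{jk}(\rho_k\rho_{j,x}-\rho_j\rho_{k,x}).\tag{2.6}$$

**Pairs with $\tau_{12}\ne0$.** Perturb the power solution of component 2 by $q_1=\varepsilon x^{-1-\beta_{12}}$, $p_1=\varepsilon x^{\beta_{12}}$. The corrections of orders $\varepsilon^2$ and $\varepsilon^3$ can be taken to be multiples of the same powers. So $\rho_1=\varepsilon^2/x+\cdots$ and $\rho_2=(1+\mu\varepsilon^2)/x+\cdots$ for some $\mu$. Equation (2.6) gives
$$m_{21}+\mu m_{22}=0,\qquad m_{11}+\mu m_{12}=0.$$
In particular $\mu\neq0$.

By (2.6), the density $\tau_{21}\rho_1+\tau_{12}\rho_2$ is conserved in the two-component subsystem. Lemma 1 gives $\tau_{21}+\mu\tau_{12}=0$, so $\mu=\pm1$.

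If $\mu=1$, then $m_{12}$ and $m_{21}$ are both negative, while one of $\tau_{12},\tau_{21}$ equals $-1$. This contradicts (2.5). Hence $\mu=-1$, $\tau_{12}=\tau_{21}$, $\beta_{12}=\alpha_1$ and $\beta_{21}=\alpha_2$. If $\alpha_1\neq\alpha_2$, then (2.5) would give both $\alpha_1=\alpha_2-\tau$ and $\alpha_2=\alpha_1-\tau$. So $\alpha_1=\alpha_2=:\alpha$.

Such a pair has the line of solutions $q_j=\sqrt{r_j}\,x^{-1-\alpha}$, $p_j=\sqrt{r_j}\,x^\alpha$ with $r_1+r_2=1$. The exponents of a third component $l$ are constant along it, so $(\tau,\beta)_{l1}=(\tau,\beta)_{l2}$. The components therefore fall into classes. Within a class $\tau=\pm1$ and $\beta=\alpha$ are constant. Between classes $\tau=0$.

**The gauge transformation.** Consider a subsystem in which $\beta_{jk}=\beta_{BC}$ depends only on the classes $B\ni j$ and $C\ni k$. Let $\rho_B,J_B$ be the sums over a class, and put $\theta_B=\sum_C\beta_{BC}\rho_C$. By (2.6) we can define $y_B$ by
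$$y_{B,x}=\rho_By_B,\qquad y_{B,t}=(J_B+2\rho_B\theta_B+\rho_B^2)y_B.$$
For $j\in B$ put
$$u_j=q_j\prod_Cy_C^{\beta_{BC}},\qquad \bar u_j=p_j\prod_Cy_C^{-\beta_{BC}}.\tag{2.7}$$
Direct substitution gives

$$u_{j,t}=u_{j,xx}+\mathcal T_j+\Big(\sum_{k\in B}\gamma_{kk}\rho_k+\Omega_B\Big)u_j,\qquad
\Omega_B=\sum_C\beta_{BC}\rho_C(2\theta_C+\rho_C)-\theta_B^2-2\rho_B\theta_B.\tag{2.8}$$

Here $\mathcal T_j=2\rho_Bu_{j,x}$ if $\tau=1$ in $B$, and $\mathcal T_j=2u_j\sum_{k\in B}\bar u_ku_{k,x}$ if $\tau=-1$. For a one-element class these coincide. By (2.5), $\Omega_B$ contains no squares.

**Links between classes.** Apply (2.8) to one representative of each class. In $\Omega_j$, the coefficients of $\rho_j\rho_k$ and $\rho_k\rho_l$, for distinct $j,k,l$, are
$$2\beta_{jk}(\beta_{kj}-1)\quad\text{and}\quad2(\beta_{jk}\beta_{kl}+\beta_{jl}\beta_{lk}-\beta_{jk}\beta_{jl}).$$

Perturb the dominant solution $u_k=1/x$, $\bar u_k=1$ by $u_j=\bar u_j=\varepsilon$. At order $\varepsilon^3$ we get $u_j''=-C\varepsilon^3/x$, where $C$ is the first coefficient. Then $\bar u_ju_j'$ contains a logarithm unless $C=0$. Adding $u_l=\bar u_l=\varepsilon$ shows in the same way that the second coefficient vanishes.

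The first condition gives $\beta_{jk}=\beta_{kj}\in\{0,1\}$. By (2.5), the value 1 requires $\alpha_j=\alpha_k=0$. In particular, $\beta$ depends only on the two classes. If $\beta_{jk}=\beta_{jl}=1$, the second condition gives $2\beta_{kl}=1$, which is impossible. So each class is linked to at most one other. Consequently (2.7) applies to the whole system, and all $\Omega_B$ vanish.

**The coefficients $\gamma_{kk}$.** Consider a single class with $\tau=1$. Scale $\gamma_{kk}\to\varepsilon\gamma_{kk}$ and put $\rho_\gamma=\sum\gamma_{kk}\rho_k$. Modulo total $x$-derivatives, (2.8) gives
$$\rho_{\gamma,t}\equiv2\rho\rho_{\gamma,x},\qquad(u\cdot\bar u_x)_t\equiv\varepsilon\rho_\gamma\rho_x.$$
So $K=\varepsilon\rho_\gamma+2u\cdot\bar u_x$ is conserved.

Let $\sum r_k=1$ and $G=\sum\gamma_{kk}r_k$. To first order in $\varepsilon$, the functions $u_k=r_k/x$, $\bar u_k=1+\varepsilon Gx/2$ form a stationary solution. On it $K$ has residue $2\varepsilon G$. By Lemma 1, $G$ does not depend on $r$, so all $\gamma_{kk}$ in the class are equal.

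We have arrived at (1.6)–(1.10). This proves the necessity part of the Theorem.

### 2.4. Symmetric systems with $a_j=b_j=0$

For the Corollary we must also exclude $N=2$, $a_j=b_j=0$, with symmetric cross-couplings $(c,d,e)\neq0$.

**The case $h\ne0$.** The reductions $(q_2,p_2)=(q_1,p_1)$ and $(q_2,p_2)=(p_1,q_1)$ of the dominant system give scalar equations with $(a,b)=(c+d,e)$ and $(c+e,d)$. By section 2.2.1, $c+d+e\neq0$. Normalizing this sum to $-6$ gives $d,e\in\{0,-\frac32\}$, so $c\in\{-6,-\frac92,-3\}$. The perturbation $q_{1,2}=p_{1,2}=1/x\pm\varepsilon x^{n+1}$ requires
$$n^3+(2c+5)n+4c+6=0.$$
This cubic has non-real roots for all three values of $c$.

**The case $h=0$, $(c+d,e)\neq0$.** The first reduction allows us to normalize $(c+d,e)=(2+2\alpha,2\alpha)$ with $\alpha\in\{0,1\}$. Put $\kappa=c-d$. Antisymmetric perturbations of $q_{1,2}=x^{-1-\alpha}$, $p_{1,2}=x^\alpha$, of relative order $x^n$, require $n=0$ or
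$$(n-1-\kappa)\big(n^2+(\kappa-3)n+2\big)=0\quad(\alpha=0),$$
$$n^3-4n^2+(5+6\kappa-\kappa^2)n-6(\kappa+1)=0\quad(\alpha=1).$$
The roots are integers, so $\kappa$ is an integer.

There is also a solution with $q_1,p_2\propto x^{(m-1)/2}$ and $q_2,p_1\propto x^{-(m+1)/2}$. It has $m^2=3/(2\kappa-1)$ for $\alpha=0$ and $m^2=9/(2\kappa+1)$ for $\alpha=1$. Since $m$ must be an odd integer, $(\alpha,\kappa)$ is $(0,2)$, $(1,0)$ or $(1,4)$. In each case the polynomial above has a factor $n^2-n+2$ or $n^2-n+10$, whose roots are not real.

**The case $h=0$, $e=0$, $d=-c\neq0$.** After the $\gamma_{jk}$ are scaled away, the waves with $v=0$ obey
$$q''+c[(p\cdot q)q'-(p\cdot q')q]=Wq,\qquad p''-c[(p\cdot q)p'-(q\cdot p')p]=W^Tp,$$
with any diagonal $W$. By $GL(2)$-invariance and continuity, solutions must be single-valued for every matrix $W$. But for $Wq=(0,q_1)$ and $m^2=\frac54$ there is the multivalued solution
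$$q=\big(x^{m-3/2},\,(1-m)x^{m+1/2}\big),\qquad p=-\frac{2m}{c}\big((1+m)x^{1/2-m},\,x^{-m-3/2}\big).$$

The Corollary therefore follows from the Theorem.

## 3. Meromorphic continuation

### 3.1. The matrix equations

The following result belongs to the theory of Domrin and Shumkin [7–9]. We prove it, by their Gevrey–Fredholm method, in the exact form that we need.

**Proposition.** *For rectangular matrices $Q,R$, each of the systems*
$$Q_t=Q_{xx}-2QRQ,\qquad R_t=-R_{xx}+2RQR,\tag{3.1}$$
$$Q_t=Q_{xxx}-3Q_xRQ-3QRQ_x,\qquad R_t=R_{xxx}-3R_xQR-3RQR_x\tag{3.2}$$
*has property (P1).*

*Proof.* Both systems are compatibility conditions of
$$\Psi_x=\begin{pmatrix}z&Q\\R&0\end{pmatrix}\Psi,\qquad\Psi_t=V\Psi,\tag{3.3}$$
where $V$ is a polynomial in $z$ with leading term $z^\nu\operatorname{diag}(I,0)$, and $\nu=2$ or $3$. Let $x=0$ be the centre of $D$. The Riccati equations
$$A_x=zA+Q-ARA,\qquad B_x=-zB+R-BQB$$
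have unique formal solutions $A=\sum_{k\ge1}A_kz^{-k}$ and $B=\sum_{k\ge1}B_kz^{-k}$. Up to terms with fewer derivatives, $A_k=-\partial_x^{k-1}Q$ and $B_k=(-\partial_x)^{k-1}R$. So $A$ and $B$ at $x=0$ determine the Taylor series of $Q$ and $R$ in $x$.

*Step 1: growth of the coefficients.* The defect $E$ of the equation
$$A_t=V_{11}A+V_{12}-AV_{22}-AV_{21}A$$
satisfies $E_x=zE-ARE-ERA$. Its highest term in $z$ must vanish, so $E=0$. Hence at $x=0$
$$A=z^{-\nu}A_t+z^{-1}\mathcal G(t,z^{-1},A),$$
where $\mathcal G$ is polynomial in $z^{-1}$ and quadratic in $A$.

On a small disc in $\Delta$, let $d\le1$ be the distance to the boundary and put $\|f\|_k=\sup d^k|f|$. Cauchy's estimate gives $\|f'\|_{k+1}\le e(k+1)\|f\|_k$. Since $\nu\geq2$, the series $\sum\|A_k\|_k\zeta^k/\sqrt{k!}$ is majorized by the convergent solution of
$$f=C\zeta^\nu f+C\zeta(1+f)^2/(1-\zeta).$$
Thus $|A_k(0,t)|\le C^k\sqrt{k!}$ locally uniformly in $t$, and the same holds for $B$. The Borel transforms
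$$a(s)=\sum_k \frac{A_k(0,t)s^{k-1}}{(k-1)!},\qquad b(s)=\sum_k \frac{B_k(0,t)s^{k-1}}{(k-1)!}$$
are therefore holomorphic in $(s,t)\in\mathbb C\times\Delta$.

*Step 2: a meromorphic candidate.* On the segment $[0,x]$ define
$$\mathcal F(f,g)(s)=\Big(f(s)-\int_0^sg(r)b(r-s)\,dr,\ \ g(s)+\int_s^xf(r)a(r-s)\,dr\Big).$$
Solve
$$\mathcal FK_1=(0,-a(x-s)),\qquad \mathcal FK_2=(b(-s),0)\tag{3.4}$$
for the block rows $K_i=(K_{i1},K_{i2})$ of a matrix $K(x,s)$.

After $s=x\theta$, these are Fredholm equations on $[0,1]$. Their kernel is holomorphic in $(x,t)\in\mathbb C\times\Delta$ and vanishes at $x=0$. By Fredholm's formulas,
$$\hat Q=K_{12}(x,0),\qquad\hat R=K_{21}(x,x)$$
are meromorphic on $\mathbb C\times\Delta$.

*Step 3: identification.* The Neumann series shows that $K$ is holomorphic near $x=s=0$. From (3.4) we have $K_{11}(x,0)=K_{22}(x,x)=0$. Differentiating (3.4) and using uniqueness gives
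$$(\partial_x+\partial_s)K_1=\hat QK_2,\qquad\partial_xK_2=\hat RK_1.$$
Put $\hat K=\sum_{n\ge0}(-1)^nz^{-n-1}\partial_s^nK$. These relations say that
$$\Psi^-=\operatorname{diag}(0,I)-\hat K(x,0),\qquad\Psi^+=e^{zx}\big(\operatorname{diag}(I,0)+\hat K(x,x)\big)$$
formally solve the first equation of (3.3) with the potentials $\hat Q,\hat R$.

At $x=0$, the formal Laplace transform of (3.4) in the variable $-s$ is
$$\hat KS=\begin{pmatrix}0&-A\\B&0\end{pmatrix},\qquad S=\begin{pmatrix}I&A\\B&I\end{pmatrix}\Big|_{x=0}.$$
Hence, at $x=0$,
$$\Psi^-S=\begin{pmatrix}0&A\\0&I\end{pmatrix},\qquad\Psi^+S=\begin{pmatrix}I&0\\B&0\end{pmatrix}.$$
Taking ratios of the blocks in the nonzero columns, we see that $(\hat Q,\hat R)$ and $(Q,R)$ have the same formal Riccati solutions at $x=0$. So they coincide near $x=0$. ∎

### 3.2. Cases (1.3)–(1.5)

These are reductions of (3.2). For (1.3) take $Q=q^T$, $R=p$. For (1.4) take $Q=R'^{\,T}/\sqrt2$ and $R=R''/\sqrt2$, where $R'$ and $R''$ are the stacked columns $(q;p)$ and $(p;q)$.

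For (1.5) we use Clifford matrices, as in [2]. Choose matrices $U$ and $\tilde U$ depending linearly and injectively on $(q,p)$ and $(\tilde q,\tilde p)$, with $U^2=(p\cdot q)I$ and $\tilde U^2=(\tilde p\cdot\tilde q)I$. Then $Q=R=U\otimes I+I\otimes\tilde U$ solves (3.2).

Thus (1.3)–(1.5) have property (P1).

### 3.3. Cases (1.6) and (1.7)

Put $\rho=p\cdot q$ and $J=p\cdot q_x-q\cdot p_x$. On the bidisc define $y$ by $y_x=\rho y$ and $y_t=(J+\rho^2)y$. We show that $q$, $p$ and $y$ extend meromorphically.

We use Miura maps, of the kind studied in [16], to the vector NLS system
$$Q_t=Q_{xx}+2(R\cdot Q)Q,\qquad R_t=-R_{xx}-2(R\cdot Q)R.\tag{3.5}$$
This is a case of (3.1) in every dimension. Both (1.6) and (1.7) are invariant under $q\leftrightarrow p$, $x\to-x$, $t\to-t$. So it suffices to extend one of $q$ and $p$.

**Equation (1.6).** Remove $\gamma$ by a Galilean transformation and put $V=-2q\cdot p_x$. Substitution shows that $y$ and $yq$ solve $f_t=f_{xx}+Vf$, and that $p_x/y$ solves $f_t=-f_{xx}-Vf$. Hence
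$$Q=(yq,\ y),\qquad R=(-p_x/y,\ 0)$$
solve (3.5). By the Proposition, $y$ and $q$ extend.

**Equation (1.7).** Put $V=2p\cdot q_x+p\cdot\Gamma q$ and $V'=V-2\rho_x$. The system is
$$q_t=q_{xx}+Vq,\qquad p_t=-p_{xx}-V'p.$$
The matrices $M=qp^T$ and $F=q_xp^T-qp_x^T+\rho M$ satisfy $M_t=F_x+[M,F]$. So the bidisc carries an invertible matrix $H$ with $H_x=HM$ and $H_t=HF$. Put
$$r=\tfrac12\Gamma p-p_x,\qquad Q=Hq,\qquad R=(H^{-1})^Tr.$$
Then $2R\cdot Q=2r\cdot q=V'$. Using $r_t+r_{xx}=V'_xp-V'r$, we find
$$Q_t-Q_{xx}=H(V-2\rho_x)q=V'Q,$$
$$R_t+R_{xx}=(H^{-1})^T(r_t+r_{xx}-V'_xp)=-V'R.$$
Thus the doubled vectors $(Q,0)$ and $(R,p)$ solve (3.5). So $p$ extends, and by symmetry so does $q$.

It remains to extend $y$. We may assume that neither $q$ nor $p$ vanishes identically. No polar curve is a line $t=\mathrm{const}$, since every such line meets the bidisc. Near a generic point of a polar curve of $\rho$, let $\xi=x-x_0(t)$ be its local equation. Let nonzero components of $q$ and $p$ have orders $n$ and $n'$ in $\xi$. Their equations give
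$$V=-n(n-1)\xi^{-2}+O(\xi^{-1}),\qquad V'=-n'(n'-1)\xi^{-2}+O(\xi^{-1}).$$
Since $2\rho_x=V-V'$, the pole of $\rho$ is simple, with the integer residue $[n(n-1)-n'(n'-1)]/2$.

The closed form $\rho\,dx+(J+\rho^2)\,dt$ is therefore locally an integer multiple of $d\log\xi$ plus a holomorphic form. So $y$ is single-valued and meromorphic outside a discrete subset of $\mathbb C\times\Delta$. It extends across that subset by Levi's theorem.

### 3.4. Cases (1.8)–(1.10)

In these cases all $\Omega_B$ in (2.8) vanish. So (2.7), a gauge transformation of Kundu type [17], turns the system into uncoupled copies of (1.6) and (1.7). By section 3.3, the functions $u_j$, $\bar u_j$ and $y_B$ extend meromorphically. The exponents $\beta_{BC}$ are 0 or 1, so $q_j$ and $p_j$ extend as well. This completes the proof of the Theorem.

## 4. Concluding remarks

For system (1.1) with nonzero derivative self-interaction, the mere absence of branching forces the strongest form of the Painlevé property. The proof assumes no generic Laurent branch and uses no computer algebra.

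The Theorem has three further consequences.

1. No block has one-way coupling: if component $k$ acts on component $j$, then $j$ acts on $k$.
2. For $N\ge3$ with full permutation symmetry and $(a_j,b_j)\ne(0,0)$, exactly seven of the ten cases of [2] survive, namely the third to the ninth.
3. The two vector versions of the Chen–Lee–Liu equation behave differently. Equation (1.7) tolerates arbitrary Kerr coefficients, whereas (1.6) requires them to be equal.

Two restrictions remain. All components have the same dispersion law. Also, outside the symmetric two-component class, we have not classified systems in which some $(a_j,b_j)$ vanishes.
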